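\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lamin}{\lambda_{\mathrm{min}}}
\newcommand{\Sn}{\widehat\Sigma_n}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Best-fitting hyperplanes, and the lower tail of\\ sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

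\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Mourtada's bound on the lower tail of the
smallest eigenvalue of a sample covariance matrix under a small-ball condition.
Given $n$ points in $\R^d$, the sum of their distances to a linear hyperplane is
minimized by a hyperplane spanned by $d-1$ of them. A union bound over these
finitely many hyperplanes then replaces the PAC-Bayesian analysis of the original
proof. The resulting inequality implies the original one, constants included. It
needs no moment assumption, holds for all $n \geq d$, and has the optimal
exponent.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $X_1, \dots, X_n$ be independent copies of a random vector $X$ in $\R^d$, and
let
\[
  \Sn := \frac1n \sum_{i=1}^n X_i X_i^\top
\]
be their \emph{sample covariance matrix}. The inverse of this matrix governs the
difficulty of linear regression with random design. Indeed, suppose that the
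covariates are normalized so that $\E[XX^\top] = I_d$, and that $\Sn$ is almost
surely invertible. Mourtada \cite[Theorem~1]{Mou22} showed that, in the
well-specified model with noise level $\sigma^2$, the minimax expected excess
risk equals
\begin{equation}
  \label{eq:risk}
  \frac{\sigma^2}{n} \, \E \big[ \tr (\Sn^{-1}) \big] \, .
\end{equation}
To bound this expectation, one needs an estimate of $\P(\lamin(\Sn) \leq t)$ that
decays as $t \to 0$. This is only possible if $X$ is unlikely to fall near any
given hyperplane, which is expressed by the following condition.

\begin{assumption}[Small-ball condition]
  \label{ass:small-ball}
  For some $C \geq 1$ and $\alpha \in (0,1]$, one has
  \[
    \P \big( \dist(X, H) \leq s \big) \leq (Cs)^\alpha
  \]
  for all linear hyperplanes $H \subset \R^d$ and all $s > 0$.
\end{assumption}

The central technical result of \cite{Mou22}, Theorem~4 there, is the following.
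If $\E[XX^\top] = I_d$, Assumption~\ref{ass:small-ball} holds and
$n \geq 6d/\alpha$, then for all $t \in (0,1)$,
\begin{equation}
  \label{eq:mourtada}
  \P \big( \lamin(\Sn) \leq t \big) \leq (C' t)^{\alpha n/6} \, ,
  \qquad C' := 3 C^4 e^{1 + 9/\alpha} \, .
\end{equation}
The bounds of order $d/n$ on the risk of least squares in \cite{Mou22} all rest
on this inequality. The purpose of this note is to derive it from first
principles in about a page.

\subsection{Summary of contributions}

\begin{enumerate}
\item We prove a strengthening of~\eqref{eq:mourtada}
  (Theorem~\ref{thm:main}). The whole argument is in Section~\ref{sec:proof}. It
  uses the inequalities of Cauchy--Schwarz, Jensen and Markov and one union
  bound, and invokes no outside result.
\item The same argument covers all $n \geq d$ and gives a tail of order
  $t^{\alpha(n-d+1)/2}$. We check that this exponent is optimal
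  (Proposition~\ref{prop:lower} and Remark~\ref{rem:alpha}), and deduce that when
  $\alpha = 1$ and $d \geq 2$, the risk~\eqref{eq:risk} is finite exactly when
  $n \geq d+2$ (Corollary~\ref{cor:moments}). These complements play no role in
  the proof of~\eqref{eq:mourtada}.
\end{enumerate}

\subsection{Related work}

The only earlier proof of~\eqref{eq:mourtada} that we know of is that of
\cite[Section~4]{Mou22}, which refines an approach of Oliveira \cite{Oli16}. It
truncates $X$, applies the PAC-Bayesian inequality with uniform distributions on
spherical caps, computes the second moments of these distributions, bounds their
entropy by covering numbers, and optimizes over two parameters. None of these
steps is needed here. The one ingredient we keep is the standard passage from
small-ball probabilities to Laplace transforms, for which see
\cite[Lemma~3]{Mou22} and the tensorization lemma of Rudelson and Vershynin
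\cite{RV08}. Other lower bounds on $\lamin(\Sn)$ assume a small-ball condition at
a single scale \cite{KM15,LM17,Nie22}. The failure probabilities stated in these
works are exponentially small in $n$, but do not vanish as $t \to 0$.

The geometric fact that we use (Lemma~\ref{lem:hyperplane}) is not new. It goes
back at least to the work of Sp\"ath and Watson \cite{SW87} on orthogonal
$\ell_1$ approximation, and is used in robust subspace recovery by Tsakiris and
Vidal \cite{TV18}. Taking a union bound over hypotheses that are each determined
by a few sample points is the sample compression argument of Littlestone and
Warmuth \cite{LW86}. Conditioning on some vectors and measuring the distance from
another one to their span is a standard device for square matrices \cite{RV08}.
Closest to our estimate is a result of El~Hanchi and Erdogdu \cite{EE23} (see
also \cite[Section~2]{EME24}) on the case $t = 0$: the probability that $\Sn$ is
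singular is at most $\binom{n}{d-1}$ times a power of $\sup_H \P(X \in H)$. Our
contribution is to observe that, by Lemma~\ref{lem:hyperplane}, a union bound of
the same size controls $\lamin(\Sn)$ at every level $t > 0$.

Regarding lower bounds on the tail, \cite[Proposition~4]{Mou22} gives
$(0.025\,t)^{n/2}$ for isotropic vectors in dimension $d \geq 2$, and Gregoratti
and Maran \cite{GM20} obtain the order $t^{1/2}$ for $n = d \geq 2$. For matrices
of fixed size whose entries have bounded densities and satisfy a nondegeneracy
condition, Zhu and Lu \cite{ZL26} prove two-sided estimates on the tail of the
trace of the inverse.

\paragraph{Notation.}
We write $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ for the Euclidean scalar
product and norm, $S^{d-1}$ for the unit sphere, and $\lamin(A)$ for the smallest
eigenvalue of a symmetric matrix $A$. All hyperplanes contain the origin. For
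$\theta \in S^{d-1}$, the hyperplane orthogonal to $\theta$ is denoted
$\theta^\perp$, so that $\dist(x, \theta^\perp) = |\langle \theta, x\rangle|$.
The span of the empty family is $\{0\}$. Throughout, $n \geq d \geq 1$ and
\[
  m := n - d + 1 \, .
\]

\section{The lower tail under the small-ball condition}
\label{sec:results}

\subsection{Upper bound}

The following is our main result. It involves no moment condition on $X$.

\begin{theorem}
  \label{thm:main}
  Let $X$ satisfy Assumption~\ref{ass:small-ball}. For all $n \geq d$ and
  $t > 0$,
  \begin{equation}
    \label{eq:main}
    \P \big( \lamin(\Sn) \leq t \big)
    \leq \binom{n}{d-1} \, e^n \, (C^2 t)^{\alpha m/2} \, .
  \end{equation}
  If $n \geq 2d$, then for all $t > 0$,
  \begin{equation}
    \label{eq:main-tall}
    \P \big( \lamin(\Sn) \leq t \big)
    \leq \big( e^{7/\alpha} C^2 t \big)^{\alpha n/4} \, .
  \end{equation}
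  In particular, inequality~\eqref{eq:mourtada} holds whenever
  $n \geq 6d/\alpha$.
\end{theorem}

\paragraph{Idea of the proof.}
To say that $\lamin(\Sn)$ is small is to say that some hyperplane fits the sample
well in the sense of squared distances. The difficulty is that the best such
hyperplane depends on all of the sample points. However, a good fit for squared
distances is also a good fit for \emph{distances}, and the best hyperplane for
the latter criterion is spanned by $d-1$ sample points. This leaves at most $2^n$
candidates, each independent of the $m$ points not used to define it. Since the
reduction is exact, there is no approximation error to control, and hence no need
to bound the norms of the $X_i$.

\subsection{Optimality and consequences}

When $\alpha = 1$ and $d \geq 2$, the exponent in~\eqref{eq:main} is exact for
every isotropic distribution, as the next result shows.

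\begin{proposition}
  \label{prop:lower}
  Let $n \geq d \geq 2$ and $\E[XX^\top] = I_d$. For all $t \in (0,1]$,
  \[
    \P \big( \lamin(\Sn) \leq t \big)
    \geq \frac12 \Big( \frac{t}{100} \Big)^{m/2} \, .
  \]
\end{proposition}

\begin{corollary}
  \label{cor:moments}
  Let $n \geq d \geq 2$ and $\E[XX^\top] = I_d$, and suppose that
  Assumption~\ref{ass:small-ball} holds. Then $\E[\lamin(\Sn)^{-q}]$ is finite
  for $0 < q < \alpha m/2$ and infinite for $q \geq m/2$. In particular, if
  $\alpha = 1$ and $\sigma > 0$, then~\eqref{eq:risk} is finite if and only if
  $n \geq d+2$.
\end{corollary}

Both statements are proved in Section~\ref{sec:remaining}.

\begin{remark}[Optimality for $\alpha < 1$]
  \label{rem:alpha}
  Let $X = c\, U^{1/\alpha} G$, where $U$ is uniform on $[0,1]$, $G$ is an
  independent standard Gaussian vector, and $c$ makes $X$ isotropic. Gaussian
  variables have finite negative absolute moments of order $\alpha < 1$. Hence
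  $\P(\dist(X,H) \leq s)$ lies between two constant multiples of $s^\alpha$, for
  all $H$ and $s \in (0,1]$. Taking for $H$ the span of $X_1, \dots, X_{d-1}$, we
  see that the other $m$ points all lie within distance $\sqrt t$ of $H$ with
  probability of order $t^{\alpha m/2}$ as $t \to 0$. On this event,
  $\lamin(\Sn) \leq t$.
\end{remark}

\begin{remark}[Nearly square matrices]
  \label{rem:square}
  Choosing $\lambda = \alpha m/(n \sqrt t)$ in inequality~\eqref{eq:union} below,
  and using $\binom{n}{d-1} = \binom nm \leq (en/m)^m$, gives for all $n \geq d$
  \[
    \P \big( \lamin(\Sn) \leq t \big) \leq (Kt)^{\alpha m/2} \, ,
    \qquad
    K := \frac{C^2}{\alpha^2} \Big( \frac{en}{m} \Big)^{2 + 2/\alpha} \, .
  \]
  This partly answers the question, raised in the conclusion of \cite{Mou22}, of
  bounds for $d/n$ close to~$1$.
\end{remark}

\begin{remark}[Matrices of higher rank]
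  It is noted in \cite{Mou22} that the PAC-Bayesian proof also handles averages
  $\bar A_n$ of i.i.d.\ positive semi-definite matrices $A_1, \dots, A_n$ with
  $\P(\langle A_i \theta, \theta\rangle \leq s^2) \leq (Cs)^\alpha$ for all
  $\theta \in S^{d-1}$ and $s>0$. This case reduces to Theorem~\ref{thm:main}, up
  to constants. Set $X_i = A_i^{1/2} G_i$ for independent standard Gaussian
  vectors $G_i$. For $g \sim \mathcal N(0,1)$ and $\beta = 2\alpha/3$, we have
  $\P(|\langle \theta, X_i\rangle| \leq s) \leq (Cs)^\beta \, \E |g|^{-\beta}$,
  so Assumption~\ref{ass:small-ball} holds with exponent $\beta$. Moreover,
  $\E[\Sn \,|\, A_1, \dots, A_n] = \bar A_n$. Markov's inequality, applied
  conditionally along a bottom eigenvector of $\bar A_n$, thus gives
  $\P(\lamin(\bar A_n) \leq t) \leq 2\, \P(\lamin(\Sn) \leq 2t)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

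\subsection{The best-fitting hyperplane}

\begin{lemma}[\cite{SW87}]
  \label{lem:hyperplane}
  Let $x_1, \dots, x_n$ span $\R^d$. The minimum of $\sum_{i=1}^n \dist(x_i, H)$
  over hyperplanes $H$ is attained at a hyperplane spanned by $d-1$ of the
  vectors $x_i$.
\end{lemma}

\begin{proof}
  Let $\theta$ minimize $f(v) := \sum_{i=1}^n |\langle v, x_i\rangle|$ over
  $S^{d-1}$, so that $\theta^\perp$ is an optimal hyperplane. We have
  $f(\theta) > 0$ since the $x_i$ span $\R^d$, and $f(v) \geq f(\theta) \|v\|$
  for all $v \in \R^d$ by homogeneity.

  It suffices to show that the vectors $x_i$ lying in $\theta^\perp$ span
  $\theta^\perp$. If they do not, some nonzero $u \in \theta^\perp$ is orthogonal
  to all of them. Then $\langle u, x_i\rangle$ vanishes whenever
  $\langle \theta, x_i\rangle$ does, so after shrinking $u$ we may assume that
  $|\langle u, x_i\rangle| \leq |\langle \theta, x_i\rangle|$ for every $i$. As
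  $|a+b| + |a-b| = 2|a|$ for $|b| \leq |a|$, we obtain
  \[
    2 f(\theta) = f(\theta + u) + f(\theta - u)
    \geq 2 f(\theta) \sqrt{1 + \|u\|^2} > 2 f(\theta) \, ,
  \]
  a contradiction.
\end{proof}

\subsection{Distance to a fixed hyperplane}

Fix a hyperplane $H$ and $\lambda > 0$, and let $\tau$ be a standard exponential
variable independent of $X$. By Assumption~\ref{ass:small-ball} and Jensen's
inequality $\E[\tau^\alpha] \leq \E[\tau]^\alpha = 1$,
\begin{equation}
  \label{eq:laplace}
  \E \big[ e^{-\lambda\, \dist(X,H)} \big]
  = \P \big( \dist(X,H) \leq \tau/\lambda \big)
  \leq \E \big[ (C\tau/\lambda)^\alpha \big]
  \leq (C/\lambda)^\alpha \, .
\end{equation}

\subsection{Conclusion of the proof}

By Assumption~\ref{ass:small-ball}, $X$ lies in any fixed proper subspace with
probability zero. Adding one vector at a time, we see that any $d$ of the $X_i$
are almost surely linearly independent. In particular, almost surely, the sample
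spans $\R^d$ and, for each $S \subset \{1, \dots, n\}$ with $|S| = d-1$, the span
$H_S$ of $(X_j)_{j \in S}$ is a hyperplane. Set
\[
  D_S := \sum_{i=1}^n \dist(X_i, H_S) = \sum_{i \notin S} \dist(X_i, H_S) \, .
\]

Suppose that $\lamin(\Sn) \leq t$, and let $\theta$ be a corresponding unit
eigenvector. By Lemma~\ref{lem:hyperplane} and the Cauchy--Schwarz inequality,
\[
  \min_S D_S
  \leq \sum_{i=1}^n |\langle \theta, X_i\rangle|
  \leq n \langle \Sn \theta, \theta\rangle^{1/2}
  \leq n \sqrt t \, .
\]
Now fix $S$ and condition on $(X_j)_{j \in S}$. The hyperplane $H_S$ is then
fixed, while the $m$ vectors $(X_i)_{i \notin S}$ remain independent copies of
$X$. Hence~\eqref{eq:laplace} gives
$\E[e^{-\lambda D_S}] \leq (C/\lambda)^{\alpha m}$. By a union bound and Markov's
inequality, for every $\lambda > 0$,
\begin{equation}
  \label{eq:union}
  \P \big( \lamin(\Sn) \leq t \big)
  \leq \sum_S \P \big( D_S \leq n \sqrt t \big)
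  \leq \binom{n}{d-1} \, e^{\lambda n \sqrt t} \, (C/\lambda)^{\alpha m} \, .
\end{equation}
The choice $\lambda = 1/\sqrt t$ proves~\eqref{eq:main}.

Next, let $n \geq 2d$, so that $m \geq n/2$. We may assume that $C^2 t \leq 1$,
as~\eqref{eq:main-tall} is trivial otherwise. Then
$(C^2 t)^{\alpha m/2} \leq (C^2 t)^{\alpha n/4}$ and
$\binom{n}{d-1} e^n \leq (2e)^n \leq e^{7n/4}$, so~\eqref{eq:main}
implies~\eqref{eq:main-tall}.

Finally, let $n \geq 6d/\alpha$, so that $n \geq 2d$.
Inequality~\eqref{eq:mourtada} is trivial if $C't > 1$. Otherwise, since
$e^{7/\alpha} C^2 \leq C'$, the right-hand side of~\eqref{eq:main-tall} is at
most $(C't)^{\alpha n/4} \leq (C't)^{\alpha n/6}$. \qed

\section{Remaining proofs from Section~\ref{sec:results}}
\label{sec:remaining}

\subsection{Proof of Proposition~\ref{prop:lower}}

Condition on $X_1, \dots, X_{d-2}$. Let $V$ be a two-dimensional subspace
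orthogonal to these vectors, and let $\Pi$ be the orthogonal projection onto $V$.
Since $\E \|\Pi X\|^2 = 2$, the vector $\Pi X$ lies in the disc of radius $2$ of
$V$ with probability at least $1/2$.

Let $N := \lceil \pi/\sqrt t\, \rceil \leq 5/\sqrt t$. Partition the disc into
sets $B_1, \dots, B_N$, each made of two opposite sectors of angle $\pi/N$, the
boundary points being assigned to one adjacent set. If $\theta_j \in V$ is a unit
normal to the axis of $B_j$, then for all $y \in B_j$,
\[
  |\langle \theta_j, y\rangle| \leq 2 \sin \frac{\pi}{2N} \leq \sqrt t \, .
\]
Thus, if the $m+1$ vectors $\Pi X_{d-1}, \dots, \Pi X_n$ all fall in the same set
$B_j$, then $|\langle \theta_j, X_i\rangle| \leq \sqrt t$ for $1 \leq i \leq n$,
and so $\lamin(\Sn) \leq t$. By convexity, this has conditional probability
\[
  \sum_{j=1}^N \P(\Pi X \in B_j)^{m+1}
  \geq N \Big( \frac{1}{2N} \Big)^{m+1}
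  \geq \frac12 \Big( \frac{\sqrt t}{10} \Big)^{m} \, .
\]
Integrating over $X_1, \dots, X_{d-2}$ gives the claim. \qed

\subsection{Proof of Corollary~\ref{cor:moments}}

For $q > 0$, we have
\[
  \E \big[ \lamin(\Sn)^{-q} \big]
  = q \int_0^\infty t^{-q-1} \, \P \big( \lamin(\Sn) \leq t \big) \, \mathrm dt \, .
\]
The integral converges for $q < \alpha m/2$ by~\eqref{eq:main}, and diverges for
$q \geq m/2$ by Proposition~\ref{prop:lower}. The last assertion is the case
$q = \alpha = 1$, since
$\lamin(\Sn)^{-1} \leq \tr(\Sn^{-1}) \leq d \, \lamin(\Sn)^{-1}$. \qed

\section{Conclusion}

Replacing squared distances by distances turns the infimum over the sphere that
defines $\lamin(\Sn)$ into a minimum over finitely many hyperplanes, each
independent of all but $d-1$ observations. This suffices to
recover~\eqref{eq:mourtada} and to obtain the optimal exponent for every
$n \geq d$.

The argument does not locate the typical value of $\lamin(\Sn)$. For $n \gg d$,
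it does not show that $\lamin(\Sn)$ is close to $1$, which is the regime treated
in \cite{Oli16}. For $m \ll n$ and $\alpha = 1$, the bound of
Remark~\ref{rem:square} takes effect at $t$ of order $(m/n)^4$, whereas the
smallest eigenvalue is of order $(m/n)^2$ for Gaussian vectors. We have not
determined the correct scale under Assumption~\ref{ass:small-ball} alone.

\end{document}
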